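\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[all]{xy}

\newcommand{\nc}{\newcommand}
\nc{\w}{\omega}
\nc{\NN}{\w^\w}
\nc{\roth}{[\w]^\w}
\nc{\sub}{\subseteq}
\nc{\as}{\subseteq^*}
\nc{\sm}{\setminus}
\nc{\x}{\times}
\nc{\set}[2]{\{\,#1 : #2\,\}}
\nc{\seq}[2]{\langle\,#1 : #2\,\rangle}
\nc{\lr}{\mathfrak{lr}} \nc{\lx}{\mathfrak{lx}} \nc{\od}{\mathfrak{od}}
\nc{\fb}{\mathfrak{b}} \nc{\fc}{\mathfrak{c}} \nc{\fd}{\mathfrak{d}}
\nc{\fp}{\mathfrak{p}} \nc{\fs}{\mathfrak{s}} \nc{\ft}{\mathfrak{t}}
\nc{\kfin}{\kappa_{\mathrm{fin}}}
\nc{\cA}{\mathcal{A}} \nc{\cC}{\mathcal{C}} \nc{\cF}{\mathcal{F}}
\nc{\cG}{\mathcal{G}} \nc{\cH}{\mathcal{H}} \nc{\cM}{\mathcal{M}}
\nc{\cN}{\mathcal{N}} \nc{\cP}{\mathcal{P}} \nc{\cQ}{\mathcal{Q}}
\nc{\cR}{\mathcal{R}}
\nc{\Tau}{\mathrm{T}}
\nc{\sone}{\mathsf{S}_1} \nc{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\DeclareMathOperator{\add}{add} \DeclareMathOperator{\cov}{cov}
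\DeclareMathOperator{\non}{non} \DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf} \DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The linear refinement number is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear refinement number, linear excluded middle number, tower,
$\tau^*$-cover, selection principles, pcf theory}
\subjclass{Primary: 03E17; Secondary: 03E35, 54D20}

\begin{document}

\begin{abstract}
The \emph{linear refinement number} $\lr$ is the least size of a centered family of
subsets of $\w$ that no $\as$-chain of infinite sets refines. Machura, Shelah and
Tsaban proved that $\lr$ has uncountable cofinality, and asked whether it can be
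singular. We prove in ZFC that $\lr$ is regular, and that so is the \emph{linear
excluded middle number} $\lx$. We also compute the critical cardinalities of
$\sone(\Tau^*,\Tau^*)$ and $\sfin(\Tau^*,\Tau^*)$, which they left open.
By forcing, we determine the possible values of the triple $(\fb,\lx,\fd)$, and
show that Cicho\'n's diagram does not decide these two critical cardinalities.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Cardinal characteristics}
Our notation for the classical cardinal characteristics follows \cite{Blass}.

We work with families of infinite subsets of $\w$, or of another countable set.
Write $B\as A$ when $B\sm A$ is finite. A family is \emph{centered} if its finite
intersections are infinite, and \emph{linear} if any two of its members are
$\as$-comparable. A family $\cR$ \emph{refines} $\cF$ if every member of $\cF$
almost contains a member of $\cR$. An infinite set $P$ is a \emph{pseudointersection}
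of $\cF$ if $\{P\}$ refines $\cF$, and $\fp$ is the least size of a centered family
without one. For a regular cardinal $\lambda$, a \emph{tower of height $\lambda$}
is a $\as$-decreasing $\lambda$-sequence of infinite sets without a pseudointersection.
Heights are always regular in this paper. By the theorem of Malliaris and Shelah
\cite{MS}, the least height of a tower is $\fp$.

\begin{defn}[\cite{Tsaban, MST}]
The \emph{linear refinement number} $\lr$ is the least size of a centered family
that no linear family refines. For $f,h\in\NN$, put $[f\le h]=\set{n}{f(n)\le h(n)}$.
The \emph{linear excluded middle number} $\lx$ is the least size of a set
$\cF\sub\NN$ for which there is no $h\in\NN$ such that a linear family of infinite
sets refines $\set{[f\le h]}{f\in\cF}$.
\end{defn}

These numbers satisfy $\fp\le\lr\le\lx\le\fd$ \cite{Tsaban} and $\fb\le\lx$ \cite{ST}.
Machura, Shelah and Tsaban \cite{MST} proved that $\lr=\aleph_1$ implies
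$\fd=\aleph_1$, and that $\cf(\lr)>\aleph_0$.\footnote{Numbered references to
\cite{MST} follow its arXiv version.} To our knowledge, the latter is the best
previous result on the cofinality of $\lr$. They asked whether $\lr$ can be singular
\cite[Problem 4.1]{MST}. Our main result, Theorem \ref{thm:main}, is that it cannot:
\[
\cf(\lr)=\lr\quad\text{in ZFC.}
\]
This is optimal, since over a model of GCH every regular cardinal above $\aleph_1$
can be made the value of $\lr$, even with $\fp=\aleph_1$ \cite[Theorem 3.3]{MST}.

The number $\lx$ is regular as well. Indeed, unless $\fb=\fd$, it is the least
size of a subset of $\NN$ that is not dominated by $\fb$ functions
(Theorem \ref{thm:lx}). This yields restrictions on the triple $(\fb,\lx,\fd)$,
and Theorem \ref{thm:triple} shows that there are no others.

\subsection{Covering properties}
Consider countably infinite open covers $\set{U_n}{n<\w}$ of a space $X$ by proper
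subsets, enumerated without repetition. Such a cover is in $\Gamma$, $\Tau^*$ or
$\Omega$ if the family of the sets $\set{n}{x\in U_n}$, for $x\in X$, consists of
cofinite sets, has a linear refinement, or is centered, respectively.
Following Scheepers \cite{Scheepers}, $X$ satisfies $\sone(\mathrm A,\mathrm B)$ if,
given a sequence of covers in $\mathrm A$, one can form a cover in $\mathrm B$ by
taking one set from each. Allowing finitely many sets from each cover gives
$\sfin(\mathrm A,\mathrm B)$. The \emph{critical cardinality} of a property is the
least size of a space that fails it.

Two critical cardinalities are missing from the diagram of these properties in
\cite{MST}: that of $\sone(\Tau^*,\Tau^*)$, denoted $\kappa_1$, and that of
$\sfin(\Tau^*,\Tau^*)$, denoted $\kfin$. The results there give
\[
\max\{\lr,\min\{\fb,\fs\}\}\le\kfin\le\lx.
\]
Problems 4.4 and 4.7 of \cite{MST} ask whether $\kappa_1$ and $\kfin$ can be expressed
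through classical characteristics and, failing that, whether the bounds on $\kfin$
can be improved.

\begin{defn}
Let $\ft_2$ be the least height of a tower that is greater than $\fp$.
If there is no such height, let $\ft_2=\fc^+$.
\end{defn}

We prove in Theorem \ref{thm:kappa} that
\[
\kfin=\begin{cases}\fb & \text{if }\fp<\fb,\\ \min\{\lx,\ft_2\} & \text{if }\fp=\fb,\end{cases}
\qquad\qquad \kappa_1=\min\{\od,\kfin\}.
\]
Here $\od$ is the $o$-diagonalization number of Mildenberger, Shelah and Tsaban
\cite{MiST}, recalled in Definition \ref{dfn:tau}. Figure \ref{fig} shows the
relevant part of the diagram.

\begin{figure}[!ht]
\[
\xymatrix@R=14pt@C=30pt{
\txt{$\sone(\Omega,\Tau^*)$\\$\min\{\cov(\cM),\lr\}$}\ar[r]\ar[d] &
\txt{$\sone(\Tau^*,\Tau^*)$\\$\boxed{\min\{\od,\kfin\}}$}\ar[r]\ar[d] &
\txt{$\sone(\Gamma,\Tau^*)$\\$\lx$}\ar[d]\\
\txt{$\sfin(\Omega,\Tau^*)$\\$\lr$}\ar[r] &
\txt{$\sfin(\Tau^*,\Tau^*)$\\$\boxed{\fb\text{ or }\min\{\lx,\ft_2\}}$}\ar[r] &
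\txt{$\sfin(\Gamma,\Tau^*)$\\$\lx$}
}
\]
\caption{Implications and critical cardinalities, with the new values boxed}\label{fig}
\end{figure}

The term $\ft_2$ cannot be dropped, and neither $\kappa_1$ nor $\kfin$ is determined
by the cardinals of Cicho\'n's diagram together with
$\fp,\mathfrak h,\fs,\mathfrak r,\mathfrak u,\mathfrak i$ and $\fc$
(Theorem \ref{thm:three}).

\section{Results in ZFC}

\subsection{Cardinal characteristics}
Given a centered family $\cF$, a set $P$ is \emph{$\cF$-positive} if $\cF\cup\{P\}$
is centered. Since a finite linear family has a $\as$-least member, we have two
facts that will be used freely. Every member of a linear refinement of $\cF$ is
$\cF$-positive. If $\cR$ is a linear family of $\cF$-positive sets, then
$\cF\cup\cR$ is centered.

The first lemma is a form of \cite[Lemma 2.4]{MST}, and the use of products in its
proof comes from there.

\begin{lem}\label{lem:short}
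Every centered family $\cF$ with $|\cF|<\lr$ has a linear refinement of size at most $\fp$.
\end{lem}
\begin{proof}
If $|\cF|<\fp$, take a pseudointersection. Otherwise $\fp<\lr$. Fix a centered family
$\cQ$ of size $\fp$ without a pseudointersection, and add the cofinite sets to both
$\cF$ and $\cQ$. The centered family $\set{A\x Q}{A\in\cF,\ Q\in\cQ}$ has a linear
refinement $\cR$. Each member of $\cR$ meets every set $(\w\sm k)^2$, so both of its
projections are infinite.

For $Q\in\cQ$, choose $R_Q\in\cR$ with $R_Q\as\w\x Q$. Let $R\in\cR$. Its second
projection is not a pseudointersection of $\cQ$, so there is $Q$ with
$R\not\as R_Q$, and then $R_Q\as R$. Hence the first projections of the sets $R_Q$
form a linear refinement of $\cF$.
\end{proof}

Next, we make the refinement meet prescribed sets. Passing to a family on the
finite subsets of $\w$ is a standard device; see, for example, \cite{HM}.

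\begin{lem}\label{lem:meet}
Let $\cG\sub\roth$ be centered, and let $\cP$ be a family of $\cG$-positive sets.
\begin{enumerate}
\item If $|\cG|,|\cP|<\lr$, then $\cG$ has a linear refinement of size at most $\fp$,
each member of which has infinite intersection with each member of $\cP$.
\item (Folklore) If $|\cG|,|\cP|<\fp$, then some pseudointersection of $\cG$ has
infinite intersection with each member of $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $\cG$ contains the cofinite sets. Let $D$ be the set of nonempty
finite subsets of $\w$. For $A\in\cG$ and $P\in\cP$, let
\[
A^\circ=\set{s\in D}{s\sub A},\qquad P^\bullet=\set{s\in D}{s\cap P\ne\emptyset}.
\]
These sets form a centered family. Indeed, let $A=A_1\cap\dots\cap A_l$ with
$A_i\in\cG$, and let $P_1,\dots,P_m\in\cP$. Each $A\cap P_j$ is infinite, so there are
infinitely many finite subsets of $A$ that meet all of $P_1,\dots,P_m$.

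By Lemma \ref{lem:short}, this family has a linear refinement $\cR$ of size at most $\fp$.
For $R\in\cR$, the set $\bigcup R\sub\w$ is infinite. Since the elements of $D$ are finite,
$R\as R'$ implies $\bigcup R\as\bigcup R'$, and $R\as A^\circ$ implies $\bigcup R\as A$.
Thus $\set{\bigcup R}{R\in\cR}$ is a linear refinement of $\cG$.
For $R\in\cR$, $P\in\cP$ and $k<\w$, the set $R$ meets $(\w\sm k)^\circ\cap P^\bullet$.
It follows that $P\cap\bigcup R$ is infinite.

(2) Argue in the same way, with $\cR$ consisting of a single pseudointersection.
\end{proof}

As in \cite[Theorem 2.9]{MST}, we aim to replace a centered family of singular size
by a smaller centered family that refines it. The proof there merges countably many
refinements by a diagonal union. Here we use instead that the family $\cP$ in
Lemma \ref{lem:meet} need not be centered. Unrelated refinements of the pieces
can therefore serve as test sets for constructing compatible ones.

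\begin{thm}\label{thm:main}
The cardinal $\lr$ is regular.
\end{thm}
\begin{proof}
Suppose that $\theta=\cf(\lr)<\lr$. As $\fp$ is regular and $\fp\le\lr$, we have
$\fp<\lr$, and so $\theta\cdot\fp<\lr$. We first prove the following.
\begin{itemize}
\item[$(*)$] If $\cH$ is centered, $|\cH|\le\lr$, and $\cG\sub\cH$ has size less than $\lr$,
then $\cG$ has a linear refinement $\cR$ of size at most $\fp$ such that $\cH\cup\cR$ is centered.
\end{itemize}
We may assume that $\cH$ is closed under finite intersections. Write
$\cH=\bigcup_{j<\theta}\cH_j$ with $|\cH_j|<\lr$. By Lemma \ref{lem:short}, each family
$\cG\cup\cH_j$ has a linear refinement $\cP_j$ of size at most $\fp$. The family
$\cP=\bigcup_{j<\theta}\cP_j$ consists of $\cG$-positive sets, refines $\cH$, and has size
at most $\theta\cdot\fp<\lr$. Let $\cR$ be the refinement of $\cG$ given by
Lemma \ref{lem:meet}(1). Given $R\in\cR$ and $H\in\cH$, take $P\in\cP$ with $P\as H$.
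As $R\cap P$ is infinite, so is $R\cap H$. Thus the members of the linear family $\cR$
are $\cH$-positive, and $(*)$ follows.

Now let $\cF$ be a centered family of size $\lr$ with no linear refinement. Write
$\cF=\bigcup_{i<\theta}\cF_i$ with $|\cF_i|<\lr$. By recursion on $i<\theta$, we choose a
linear refinement $\cR_i$ of $\cF_i$, of size at most $\fp$, such that
$\cF\cup\bigcup_{j\le i}\cR_j$ is centered. At stage $i$, the family
\[
\cH=\cF\cup\bigcup_{j<i}\cR_j
\]
has size $\lr$. It is centered, also when $i$ is a limit, since being centered depends
only on finite subfamilies. Apply $(*)$ with $\cG=\cF_i$ to obtain $\cR_i$.

The family $\bigcup_{i<\theta}\cR_i$ is centered and has size at most
$\theta\cdot\fp<\lr$, so it has a linear refinement. That refinement also refines $\cF$,
contrary to the choice of $\cF$.
\end{proof}

By \cite[Theorem 2.6]{MST}, $\fb$ cannot lie strictly between $\fp$ and $\lr$.
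The same is true of $\cov(\cM)$. In particular, the value $\min\{\cov(\cM),\lr\}$ in
Figure \ref{fig} is always $\fp$ or $\lr$.

\begin{thm}
If $\fp<\cov(\cM)$, then $\lr\le\cov(\cM)$.
\end{thm}
\begin{proof}
Let $Y\sub\NN$ be nonempty, with $|Y|<\lr$. By Bartoszy\'nski's characterization of
$\cov(\cM)$ \cite[Theorem 2.4.1]{BJ}, it suffices to find $g\in\NN$ that agrees
infinitely often with each $f\in Y$. For $f\in Y$ and $k<\w$, let $A_{f,k}$ be the set of
finite partial functions from $\w\sm k$ to $\w$ that agree with $f$ at some point.
These sets form a centered family, which has a linear refinement $\cR$ of size at most $\fp$.
Each $R\in\cR$ meets every $A_{f,k}$, so for every $k$ the set
\[
\set{g\in\NN}{\text{there is a nonempty }s\in R\text{ with }s\sub g\text{ and }\dom(s)\cap k=\emptyset}
\]
is open and dense. As $\fp<\cov(\cM)$, some $g$ lies in all of these sets. Then $g$ extends
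infinitely many members of each $R\in\cR$, and hence a member of each $A_{f,k}$.
\end{proof}

We turn to $\lx$.

\begin{lem}\label{lem:height}
Let $\cR$ be a linear refinement of a tower of height $\lambda$. Then $\lambda$ is the least
size of a subfamily of $\cR$ that refines $\cR$.
\end{lem}
\begin{proof}
Let $\seq{T_\xi}{\xi<\lambda}$ be the tower, and choose $R_\xi\in\cR$ with $R_\xi\as T_\xi$.
No member of $\cR$ is almost contained in all the sets $R_\xi$, so by linearity these sets
refine $\cR$. If fewer than $\lambda$ members of $\cR$ refined $\cR$, then one of them would be
almost contained in cofinally many $T_\xi$, and would be a pseudointersection of the tower.
\end{proof}

Fix an unbounded $\le^*$-increasing sequence $\seq{u_\alpha}{\alpha<\fb}$ of strictly
increasing functions. For $h\in\NN$ and $R\in\roth$, let $h_R(n)=h(\min(R\sm n))$.
For increasing $f$,
\begin{equation}\label{eq:hR}
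R\as[f\le h]\quad\text{implies}\quad f\le^* h_R.
\end{equation}
In particular, the family $\set{[u_\alpha\le h]}{\alpha<\fb}$ never has a pseudointersection.
As in \cite{MST}, call $\cF\sub\NN$ \emph{$\kappa$-bounded} if some set of at most $\kappa$
functions contains a $\le^*$-bound for each member of $\cF$.

\begin{thm}\label{thm:lx}
\mbox{}
\begin{enumerate}
\item Every subset of $\NN$ of size less than $\lx$ is $\fb$-bounded.
\item If $\fb<\fd$, then $\lx$ is the least size of a subset of $\NN$ that is not
$\fb$-bounded. In particular, $\fb<\lx$ in this case.
\item The cardinal $\lx$ is regular.
\item Either $\cf(\fd)=\fb$ or $\cf(\fd)\ge\lx$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\fb\le|\cF|<\lx$. We may assume that $\cF$ consists of increasing functions and
contains all $u_\alpha$. Take $h$ and a linear refinement $\cR$ of $\set{[f\le h]}{f\in\cF}$.
The sets $[u_\alpha\le h]$ form a tower of height $\fb$, and $\cR$ refines it. By
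Lemma \ref{lem:height}, we may assume that $|\cR|=\fb$. By \eqref{eq:hR}, each member of
$\cF$ is dominated by $h_R$ for some $R\in\cR$.

(2) In view of (1), it suffices to show that a $\fb$-bounded set $\cF$ is not a witness in
the definition of $\lx$. This is the argument of \cite[Theorem 2.10]{MST}. Choose a
$\le^*$-increasing sequence $\seq{g_\alpha}{\alpha<\fb}$ containing a bound for each member
of $\cF$, and a function $h$ dominated by no $g_\alpha$. The sets $[g_\alpha\le h]$ are
infinite, and form a linear refinement of $\set{[f\le h]}{f\in\cF}$.

(3) If $\fb=\fd$, then $\lx=\fb$ is regular. Suppose that $\fb<\fd$ and $\lx$ is singular.
A set $\cF$ of size $\lx$ is a union of $\cf(\lx)$ smaller sets. By (1), there is a set $\cG$
of size at most $\cf(\lx)\cdot\fb<\lx$ containing a bound for each member of $\cF$.
By (1) again, $\cG$ is $\fb$-bounded, and hence so is $\cF$. This contradicts (2).

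(4) Recall that $\fb\le\cf(\fd)$. Suppose that $\fb<\theta=\cf(\fd)<\lx$. Write a dominating
family as an increasing union $\bigcup_{i<\theta}D_i$ with $|D_i|<\fd$, and choose $f_i$
dominated by no member of $D_i$. By (1) and the regularity of $\theta$, a single function
dominates $f_i$ for cofinally many $i$. That function is dominated by a member of some $D_j$,
which is impossible.
\end{proof}

\subsection{Covering properties}
We use the combinatorial descriptions of $\kappa_1$ and $\kfin$ from
\cite[Section 4]{MST}, and that of $\od$ from \cite{MiST}.

\begin{defn}\label{dfn:tau}
A set $\cA\sub(\roth)^\w$ is a \emph{$\tau$-family} if $\cA(n)=\set{A(n)}{A\in\cA}$ is linear
for each $n$. The cardinals $\od$, $\kappa_1$ and $\kfin$ are the least sizes of a
$\tau$-family $\cA$ that fails (1), (2) and (3), respectively.
\begin{enumerate}
\item For some $g\in\NN$, the sets $\set{n}{g(n)\in A(n)}$, for $A\in\cA$, are nonempty.
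\item For some $g\in\NN$, the family of these sets has a linear refinement.
\item For some finite sets $F_n\sub\w$, the family of the sets
\[
S_A=\set{(n,m)}{m\in A(n)\cap F_n}\qquad(A\in\cA)
\]
has a linear refinement.
\end{enumerate}
\end{defn}

Condition (2) implies (1), and it implies (3) with $F_n=\{g(n)\}$. Thus
$\kappa_1\le\min\{\od,\kfin\}$. It is known that $\cov(\cM)\le\od$ \cite{MiST} and
$\kfin\le\lx$ \cite[Lemma 4.6]{MST}.

Let $\kappa_*=\fb$ if $\fp<\fb$, and $\kappa_*=\min\{\lx,\ft_2\}$ if $\fp=\fb$.
In both cases, $\fb\le\kappa_*\le\lx$.

\begin{lem}\label{lem:upper}
If there is a tower of height $\lambda\ne\fb$, then $\kfin\le\max\{\lambda,\fb\}$.
Consequently, $\kfin\le\kappa_*$.
\end{lem}
\begin{proof}
Let $\seq{T_\xi}{\xi<\lambda}$ be a tower. The sequences
\[
A_{\xi,\alpha}(n)=T_\xi\sm u_\alpha(n)\qquad(\xi<\lambda,\ \alpha<\fb)
\]
form a $\tau$-family. Suppose that finite sets $F_n$ and a linear family $\cR$ witness
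Definition \ref{dfn:tau}(3) for it. Let $S=S_{A_{0,0}}$ and $h(n)=\max(F_n\cup\{0\})$.
Intersecting with $S$, we may assume that $\cR$ consists of subsets of $S$. Both projections
are finite-to-one on $S$, since $n\le u_0(n)\le m\le h(n)$ for $(n,m)\in S$. Put
\[
X_\xi=\set{(n,m)\in S}{m\in T_\xi},\qquad Y_\alpha=\set{(n,m)\in S}{u_\alpha(n)\le h(n)}.
\]
Then $X_\xi\supseteq S\cap S_{A_{\xi,0}}$ and $Y_\alpha\supseteq S\cap S_{A_{0,\alpha}}$, so
$\cR$ refines both of the $\as$-decreasing sequences $\seq{X_\xi}{\xi<\lambda}$ and
$\seq{Y_\alpha}{\alpha<\fb}$. A pseudointersection of the first would project onto one of
the sets $T_\xi$'s pseudointersections, and there are none. Likewise, the second has no
pseudointersection because $\set{[u_\alpha\le h]}{\alpha<\fb}$ has none. So both sequences
are towers, and Lemma \ref{lem:height} gives $\lambda=\fb$, a contradiction.

For the last assertion, if $\fp<\fb$, take $\lambda=\fp$. If $\fp=\fb$ and $\ft_2<\lx$, take
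$\lambda=\ft_2$. In the remaining case, $\kappa_*=\lx\ge\kfin$.
\end{proof}

For the lower bound, we must align countably many towers whose heights may differ.
The following is a standard consequence of Shelah's pcf theory.

\begin{lem}\label{lem:pcf}
Let $J\sub\w$ be infinite, and let $\lambda_n$, for $n\in J$, be uncountable regular cardinals.
There is an infinite $I\sub J$ such that $(\prod_{n\in I}\lambda_n,\le^*)$ has a linearly
ordered cofinal subset.
\end{lem}
\begin{proof}
If $\lambda_n$ is constant on an infinite set $I$, the constant functions will do. So we may
assume that the $\lambda_n$ are distinct. For a countable set $a$ of uncountable regular
cardinals, $\pcf(a)$ is the set of cofinalities of the ultraproducts $\prod a/U$. Shelah
proved that, for nonempty $a$, the set $\pcf(a)$ has a maximum $\lambda$, and $\prod a$
contains a $\lambda$-sequence that is increasing and cofinal modulo the ideal
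$\set{c\sub a}{\pcf(c)\sub\lambda}$; see \cite{Shelah} or \cite[Sections 3 and 4]{AM}.
Choose an infinite $a\sub\set{\lambda_n}{n\in J}$ with $\max\pcf(a)$ as small as possible.
Then this ideal contains only finite sets, so the sequence is increasing and cofinal
modulo finite sets.
\end{proof}

Below, ``almost all'' means all but finitely many. Removing finite errors by means of a
dominating function is an idea from the computation of the critical cardinality of
$\sfin(\Tau,\Tau)$ in \cite{MiST}. Lemma \ref{lem:pcf} replaces the use of $\fs$ there.

\begin{lem}\label{lem:align}
Let $\cA$ be a $\tau$-family with $|\cA|<\kappa_*$, and assume that the set $J$ of all $n$
such that $\cA(n)$ has no pseudointersection is infinite. Then there are an infinite
$I\sub J$ and a family $\cC\sub(\roth)^I$ with $|\cC|\le|\cA|$ such that:
\begin{enumerate}
\item[(a)] For each $n\in I$, the family $\set{C(n)}{C\in\cC}$ is linear.
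\item[(b)] For $C,C'\in\cC$, either $C(n)\sub C'(n)$ for almost all $n\in I$, or
$C'(n)\sub C(n)$ for almost all $n\in I$.
\item[(c)] For each $A\in\cA$, there is $C\in\cC$ with $C(n)\sub A(n)$ for almost all $n\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\in J$, choose in $\cA(n)$ a tower $\seq{T^n_\xi}{\xi<\lambda_n}$ that refines $\cA(n)$.
Then $\fp\le\lambda_n\le|\cA|$. For $A\in\cA$, choose $\varphi_A\in\prod_{n\in J}\lambda_n$ with
$T^n_{\varphi_A(n)}\as A(n)$ for all $n\in J$. For $X,Y\sub\w$, let $\delta(X,Y)$ be the least
$k$ with $X\sm k\sub Y$ if $X\as Y$, and $0$ otherwise.

\emph{Case 1: $|\cA|<\fb$.} By Lemma \ref{lem:pcf}, there are an infinite $I\sub J$ and
pairwise $\le^*$-comparable functions $\psi_A\in\prod_{n\in I}\lambda_n$ with
$\varphi_A\restriction I\le^*\psi_A$. Let $B_A(n)=T^n_{\psi_A(n)}$. Choose $e\in\w^I$
dominating the functions
\[
n\mapsto\delta(B_A(n),A(n))\quad\text{and}\quad n\mapsto\delta(B_{A'}(n),B_A(n))
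\qquad(A,A'\in\cA),
\]
and let $\cC$ consist of the sequences $C_A(n)=B_A(n)\sm e(n)$. Conditions (a) and (c) are
immediate. If $\psi_A\le^*\psi_{A'}$, then for almost all $n\in I$ we have
$B_{A'}(n)\as B_A(n)$, and hence, by the choice of $e$, $C_{A'}(n)\sub C_A(n)$ for almost
all $n\in I$. This gives (b).

\emph{Case 2: $\fb\le|\cA|$.} As $|\cA|<\kappa_*$, we have $\fp=\fb$ and
$|\cA|<\min\{\lx,\ft_2\}$. Hence $\lambda_n=\fb$ for all $n\in J$. Let $I=J$.
For $A\in\cA$, put
\[
\xi_A=\sup_{n\in I}\varphi_A(n)<\fb,\qquad f_A(n)=\delta(T^n_{\xi_A},A(n)).
\]
By Theorem \ref{thm:lx}(1), there are $g_\alpha\in\w^I$, for $\alpha<\fb$, such that each $f_A$
is dominated by some $g_\alpha$. By recursion on $\alpha<\fb$, choose $e_\alpha\in\w^I$
dominating $g_\alpha$ and, for all $\beta<\alpha$, the functions $e_\beta$ and
$n\mapsto\delta(T^n_\alpha,T^n_\beta)$. Let $\cC$ consist of the sequences
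$C_\alpha(n)=T^n_\alpha\sm e_\alpha(n)$. Then (a) holds, and for $\beta<\alpha$ we have
$C_\alpha(n)\sub C_\beta(n)$ for almost all $n\in I$, which gives (b). Given $A\in\cA$,
take $\alpha>\xi_A$ with $f_A\le^*e_\alpha$. For almost all $n\in I$,
\[
C_\alpha(n)\sub T^n_{\xi_A}\sm f_A(n)\sub A(n).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:kappa}
If $\fp<\fb$, then $\kfin=\fb$. If $\fp=\fb$, then $\kfin=\min\{\lx,\ft_2\}$.
In both cases, $\kappa_1=\min\{\od,\kfin\}$.
\end{thm}
\begin{proof}
The upper bounds have been established. Let $\cA$ be a $\tau$-family with $|\cA|<\kappa_*$.
We must show that $\cA$ satisfies (3) of Definition \ref{dfn:tau}, and that it satisfies (2)
if, in addition, $|\cA|<\od$.

Assume first that $\cA(n)$ has a pseudointersection $P_n$ for all $n$ in an infinite set $I$.
Choose $f_A\in\w^I$ with $P_n\sm f_A(n)\sub A(n)$. As $|\cA|<\lx$, there is $h\in\w^I$ such that
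the family of the sets $[f_A\le h]\sub I$ has a linear refinement. Take $g\in\NN$ with
$g(n)\in P_n\sm h(n)$ for $n\in I$. Then $[f_A\le h]\sub\set{n}{g(n)\in A(n)}$, so (2)
and (3) hold.

Otherwise, take $I$ and $\cC$ from Lemma \ref{lem:align}. As $|\cC|<\fd$, there is $h\in\w^I$
such that, for each $C\in\cC$, $\min C(n)<h(n)$ for infinitely many $n\in I$. Let $F_n=[0,h(n))$
for $n\in I$, and $F_n=\emptyset$ otherwise. The sets
\[
\set{(n,m)}{n\in I,\ m\in C(n)\cap F_n}\qquad(C\in\cC)
\]
are infinite. Since each $F_n$ is finite, they form a linear family by (b), and they refine
$\set{S_A}{A\in\cA}$ by (c). Thus (3) holds.

Suppose that also $|\cA|<\od$. Partition $I$ into infinitely many infinite sets. By (a), the
definition of $\od$ applies to the restriction of $\cC$ to each of them. We obtain $g\in\NN$
such that all sets $\set{n\in I}{g(n)\in C(n)}$, for $C\in\cC$, are infinite. By (b) and (c),
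they form the linear refinement required in (2).
\end{proof}

\begin{cor}
$\fb\le\kfin$ and $\add(\cM)\le\kappa_1$.
\end{cor}
\begin{proof}
We have $\fb\le\kappa_*=\kfin$, and $\add(\cM)=\min\{\cov(\cM),\fb\}\le\min\{\od,\kfin\}$.
\end{proof}

\section{Consistency results}

\subsection{Models for $\fb<\lx\le\fd$}
If $\fb=\fd$, then $\fb=\lx=\fd$ is regular, and Martin's Axiom realizes every such
uncountable value. We show that all other configurations permitted by
Theorem \ref{thm:lx} occur too. We use Hechler's theorem \cite{Hechler}: if every countable
subset of a partial order $Q$ has a strict upper bound, then in some c.c.c.\ extension
$Q$ is isomorphic to a cofinal subset of $(\NN,\le^*)$.

\begin{thm}\label{thm:triple}
Assume GCH. Let $\kappa<\mu\le\lambda$ be uncountable cardinals such that $\kappa$ and $\mu$
are regular, and either $\cf(\lambda)=\kappa$ or $\cf(\lambda)\ge\mu$. Then some c.c.c.\
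extension satisfies $\fb=\kappa$, $\lx=\mu$ and $\fd=\lambda$.
\end{thm}
\begin{proof}
If $\cf(\lambda)\ge\mu$, let $\lambda_\xi=\lambda$ for all $\xi<\kappa$. Otherwise, let
$\seq{\lambda_\xi}{\xi<\kappa}$ be a strictly increasing sequence of cardinals above $\mu$ with
supremum $\lambda$. Order
\[
Q=\set{(\xi,x)}{\xi<\kappa,\ x\sub\lambda_\xi,\ |x|<\mu}
\]
coordinatewise, using inclusion in the second coordinate. By GCH, $|Q|=\lambda$, and every
subset of $Q$ of size less than $\kappa$ has a strict upper bound. Work in any c.c.c.\ extension
in which $Q$ is isomorphic to a cofinal subset of $\NN$. By the chain condition, a subset of $Q$
of size less than $\kappa$, or less than $\mu$, is covered by such a set from the ground model.

Hence subsets of $Q$ of size less than $\kappa$ are still bounded. The set
$\set{(\xi,\emptyset)}{\xi<\kappa}$ is unbounded, so $\fb=\kappa$. The second coordinates of
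fewer than $\lambda$ elements of $Q$ cannot cover $\lambda$, so $\fd=\lambda$.

Given fewer than $\mu$ elements of $Q$, take a ground model set $y\sub\lambda$ of size less than
$\mu$ that includes their second coordinates. Each of them is below one of the $\kappa$ elements
$(\xi,y\cap\lambda_\xi)$. On the other hand, no $\kappa$ elements of $Q$ provide bounds for all
of $\set{(0,\{\alpha\})}{\alpha<\mu}$. By Theorem \ref{thm:lx}(2), $\lx=\mu$.
\end{proof}

\subsection{A model for $\kappa_1<\lr<\kfin<\lx<\fd$}

\begin{thm}
It is consistent that $\kappa_1=\aleph_1$, $\lr=\aleph_2$, $\kfin=\aleph_3$, $\lx=\aleph_4$ and
$\fd=\aleph_5$.
\end{thm}
\begin{proof}
Take the model of Theorem \ref{thm:triple} for
$(\kappa,\mu,\lambda)=(\aleph_3,\aleph_4,\aleph_5)$, and add $\aleph_2$ random subsets of $\w$
with the measure algebra. This forcing is c.c.c.\ and $\NN$-bounding, so $Q$ remains cofinal,
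and the preceding proof gives $\fb=\aleph_3$, $\lx=\aleph_4$ and $\fd=\aleph_5$. In the extension
$\non(\cN)=\aleph_1$, and hence $\fp=\cov(\cM)=\aleph_1$. By \cite[Section 4]{MiST},
$\cov(\cM)=\aleph_1$ implies $\od=\aleph_1$. Theorem \ref{thm:kappa} now gives $\kfin=\aleph_3$
and $\kappa_1=\aleph_1$.

The random sets form a centered family. Each infinite subset of $\w$ belongs to the extension
by countably many of them, and is not almost contained in any of the others. So this family has
no refinement of size $\aleph_1$, and $\lr\le\aleph_2$ by Lemma \ref{lem:short}. Since
$\fd>\aleph_1$, equality holds by \cite[Theorem 2.2]{MST}.
\end{proof}

\subsection{Three models for $\non(\cM)=\aleph_1$ and $\cov(\cM)=\fc=\aleph_3$}
We use three known preservation results. Adding one Cohen real preserves $\fp=\fc$
(Roitman \cite{Roitman}, with Bell's theorem \cite{Bell}), and it preserves $\add(\cM)=\fc$
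(Cicho\'n and Pawlikowski \cite{CP}); see also \cite[Section 3.3]{BJ}. A tower remains a tower
after a finite support iteration of Hechler forcing (Baumgartner and Dordal \cite[Section 3]{BD}).
The recursion in part (1) below is modeled on the one in \cite[Theorem 3.3]{MST}.

\begin{lem}\label{lem:cohen}
Assume that $V\models\add(\cM)=\fc=\mu>\aleph_1$, and let $W$ be an extension of $V$ by
$\Fn(\w_1,2)$. Then $W\models\non(\cM)=\aleph_1<\lx=\cov(\cM)=\fc=\mu$. Moreover:
\begin{enumerate}
\item If $V\models\fp=\fc$, then $W\models\lr=\mu$.
\item Every tower in $V$ of height greater than $\aleph_1$ remains a tower in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
The cardinal $\mu$ is regular. The equalities $\fc=\mu$ and $\non(\cM)=\aleph_1$ in $W$ are
standard, and they give $\fp=\fb=\aleph_1$. In $V$, there is a set $L\sub2^\w$ of size $\mu$
that meets each meager set in fewer than $\mu$ points. If $\dot N$ names a closed nowhere dense
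set and $q$ is a condition, then $\set{x\in2^\w\cap V}{q\Vdash x\in\dot N}$ is nowhere dense.
There are only $\aleph_1$ conditions, so $L$ keeps its property in $W$, and $\cov(\cM)=\mu$ there.

For $\xi<\w_1$, let $V_\xi$ be the intermediate extension by $\Fn(\xi,2)$. Every set of reals
$\cF\in W$ of size less than $\mu$ is a union $\bigcup_{\xi<\w_1}\cF_\xi$ with $\cF_\xi\in V_\xi$.
To see this, fix in $V$ a sequence of nice names whose values enumerate $\cF$, and let $\cF_\xi$
consist of the values of those names that use only coordinates below $\xi$. Each $V_\xi$
satisfies $\fb\ge\add(\cM)=\mu$. Hence, in $W$, every subset of $\NN$ of size less than $\mu$ is
$\aleph_1$-bounded, and $\lx=\mu$ by Theorem \ref{thm:lx}(2).

(1) Let $\cF\in W$ be centered, with $|\cF|<\mu$, and decompose it as above. In $W$, we choose by
recursion on $\xi<\w_1$ a pseudointersection $P_\xi$ of
$\cG=\cF_\xi\cup\set{P_\zeta}{\zeta<\xi}$ such that $\cF\cup\set{P_\zeta}{\zeta\le\xi}$ is
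centered. The sets $P_\xi$ then form a linear refinement of $\cF$.

At stage $\xi$, take $\gamma<\w_1$ with $\cG\in V_\gamma$, and regard $W$ as an extension of
$V_\gamma$ by $\Fn(\w_1\sm\gamma,2)$. Fix in $V_\gamma$ names $\dot B_i$, for $i<\nu$ with
$\nu<\mu$, whose values enumerate the finite intersections of members of
$\cF\cup\set{P_\zeta}{\zeta<\xi}$. Some $q_0$ in the generic filter forces that all $\dot B_i$
are $\cG$-positive. For $q\le q_0$, let
\[
B_{i,q}=\set{n}{\text{some }r\le q\text{ forces }n\in\dot B_i}.
\]
As $q\Vdash\dot B_i\sub B_{i,q}$, these sets are $\cG$-positive. Since $V_\gamma\models\fp=\mu$,
Lemma \ref{lem:meet}(2) gives a pseudointersection $P_\xi\in V_\gamma$ of $\cG$ that has infinite
intersection with every $B_{i,q}$. By density, $q_0$ forces that every $P_\xi\cap\dot B_i$ is
infinite, as required.

(2) Suppose that the tower $\seq{T_\xi}{\xi<\lambda}$ acquires a pseudointersection, with a name
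$\dot P$ that is forced to be infinite. As $\lambda>\aleph_1$ is regular, there are a condition $q$
and $k<\w$ such that $q\Vdash\dot P\sm k\sub T_\xi$ for cofinally many $\xi$. Then
$\set{n\ge k}{\text{some }r\le q\text{ forces }n\in\dot P}$ is a pseudointersection in $V$,
a contradiction.
\end{proof}

\begin{thm}\label{thm:three}
Each of the following is consistent with $\non(\cM)=\aleph_1$ and $\cov(\cM)=\fc=\aleph_3$.
\begin{enumerate}
\item $\lr=\kappa_1=\kfin=\lx=\aleph_2$.
\item $\lr=\kappa_1=\kfin=\ft_2=\aleph_2<\lx$.
\item $\lr=\kappa_1=\kfin=\lx=\aleph_3$.
\end{enumerate}
\end{thm}
\begin{proof}
In any model of these two equations, $\fp=\fb=\aleph_1$ and $\od=\fc$. By
Theorem \ref{thm:kappa} and the results of \cite{MST} quoted in the overview,
\[
\aleph_2\le\lr\le\kappa_1=\kfin=\min\{\lx,\ft_2\}.
\]

(1) Add $\aleph_3$ Cohen reals to a model of CH. Then $\lx=\aleph_2$ by
\cite[Corollary 3.2]{MST}.

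(2) A model of $\fp=\fc=\aleph_2$ has a tower of height $\aleph_2$. Iterate Hechler forcing with
finite support for $\w_3$ steps. The tower survives, and $\add(\cM)=\fc=\aleph_3$. Now add
$\aleph_1$ Cohen reals. By Lemma \ref{lem:cohen}, $\lx=\aleph_3$ and $\ft_2=\aleph_2$.

(3) Apply Lemma \ref{lem:cohen}(1) to a model of $\fp=\fc=\aleph_3$.
\end{proof}

These models agree on every characteristic that provably lies between $\aleph_1$ and
$\non(\cM)$, or between $\cov(\cM)$ and $\fc$. This includes all entries of Cicho\'n's diagram,
as well as $\fp$, $\mathfrak h$, $\fs$, $\mathfrak r$, $\mathfrak u$ and $\mathfrak i$.
Thus neither $\kappa_1$ nor $\kfin$ is a function of these cardinals.

\section{Open problems}

The equality $\lx=\fb$ holds exactly when $\fb=\fd$. We do not know whether the analogous
statement holds for $\lr$ and $\fp$. By \cite[Theorem 2.2]{MST}, it does when $\fp=\aleph_1$.

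\begin{prob}
Is $\fp=\lr<\fd$ consistent?
\end{prob}

Mildenberger, Shelah and Tsaban \cite{MiST} asked whether $\cov(\cM)<\od$ is consistent.
Even if it is, the following may have a positive answer.

\begin{prob}
Does ZFC prove that $\kappa_1=\min\{\cov(\cM),\kfin\}$?
\end{prob}

\end{document}
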